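\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}_\tau}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Uniqueness and global attraction of the energy-cascade fixed point in the boson Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kolmogorov-Zakharov energy cascade of the boson Boltzmann equation with no Ansatz for the distribution function and no expansion in the size of the perturbation. The interaction kernel is $\e_{\min}^\alpha$ with $1/2<\alpha\le2$, which includes the relativistic $\phi^4$ theory. We show that in the dense regime the cascade spectrum obeys a nonlinear minimum principle. It follows that the power law is the only steady state with a pure energy flux, among all spectra that are monotone or bounded below by a multiple of it. It also governs the infrared limit of monotone steady states of the full quantum equation. We then construct global weak solutions for initial conditions with arbitrarily large excess and arbitrarily deep depletion, and prove that they relax to the cascade at an algebraic rate. Thus the fixed point that appears repulsive on a two-parameter flow diagram is attractive once the energy supply is held fixed.
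\end{abstract}
\maketitle

\section{Introduction}

How a dense Bose system forgets its initial state is a basic question for heavy-ion collisions, cosmological reheating, and cold atoms. Long before thermalization the distribution function often settles near a power law that carries a constant flux, a Kolmogorov-Zakharov (KZ) spectrum~\cite{ZLF}. A well-known example is the energy cascade of the relativistic $\phi^4$ theory, with exponent $5/3$~\cite{MT,POBB}. To use such a spectrum as a fixed point, one needs to know whether it is the only steady state with its flux, and which initial conditions flow into it.

Fukushima, Murase, and Pu~\cite{FMP} studied the boson Boltzmann equation with kernel $\e_{\min}^\alpha$ and density of states $\e^\delta$. They listed its power-law fixed points, including the particle cascade (KZ-I) and the energy cascade (KZ-II), and projected the time evolution onto a two-parameter family of spectra. For $\alpha=\delta=2$ in the dense regime they found numerically an attractive line attached to KZ-I and a repulsive line attached to KZ-II.

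Beyond such projections, the stability theory is perturbative. The linear theory is due to Balk and Zakharov~\cite{BZ}. For the non-relativistic KZ-I spectrum $\e^{-7/6}$ ($\alpha=\delta=1/2$), Escobedo, Mischler, and Vel\'azquez obtained the linearized propagator and short-time nonlinear solutions~\cite{EMV}. Collot, Dietert, and Germain constructed the nearby steady states under weak forcing and proved their local uniqueness~\cite{CDG}. Very recently Wang proved that sufficiently small perturbations of the same spectrum stay small for all time and relax to a steady state~\cite{Wang}. To our knowledge there is no nonlinear stability theorem for KZ-II, and none for large perturbations of either spectrum. Uniqueness cannot be taken for granted either, since some scale-invariant coagulation equations have constant-flux solutions that are not power laws~\cite{FLNV}.

In this work we answer both questions for KZ-II, for $1/2<\alpha\le2$ and every $\delta>0$, with no smallness assumption. The range contains the $\phi^4$ theory ($\alpha=1$, $\delta=2$) and the case studied numerically in Ref.~\cite{FMP}. We borrow the convexity property of the cubic collision term found by Lu and by Escobedo and Vel\'azquez~\cite{Lu,EV}. We also use barrier arguments of a type familiar from the classical Boltzmann equation~\cite{GPV,Sil}. The new ingredient is a minimum principle: wherever a spectrum touches a KZ-II spectrum from above, collisions push it upward, however large it is elsewhere.

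The paper is arranged as follows. Section~\ref{sec:boson} puts the collision integral in flux form. Section~\ref{sec:fixed} derives the minimum principle and the results on fixed points (Theorems~\ref{th:unique} and \ref{th:quantum}). Section~\ref{sec:flow} contains the central result on the flow (Theorem~\ref{th:flow}), and Sec.~\ref{sec:concl} concludes. The kernel inequality on which everything rests is proved in the Appendices.

\section{Boson Boltzmann equation}
\label{sec:boson}

With the coupling absorbed in the time, the equation of Ref.~\cite{FMP} is $\e^\delta\partial_tf=Q[f]+Q_2[f]$, where
\begin{align}
Q[f](\e_1)&=\int_{\e_3,\e_4}\!\! w\,[(f_1+f_2)f_3f_4-f_1f_2(f_3+f_4)],\notag\\
Q_2[f](\e_1)&=\int_{\e_3,\e_4}\!\! w\,(f_3f_4-f_1f_2).
\end{align}
Here $\e_2=\e_3+\e_4-\e_1$ and $w=w(\e_3,\e_4;\e_1)$, with
\begin{equation}
w(x,y;z)=\min(x,y,z,x+y-z)_+^\alpha .
\end{equation}
Except in Sec.~\ref{sec:quantum} we work in the dense, or $f^3$, regime and drop $Q_2$. Throughout,
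\begin{equation}
\tfrac12<\alpha\le2,\quad \gamma=\frac{\alpha+4}{3}\in(\tfrac32,2],\quad F=\e^{-\gamma},
\end{equation}
so $F$ is the KZ-II spectrum. We write $f_x=f(x)$, and $k$, $C$ denote positive constants that may change from line to line.

Multiplying by a test function $\varphi$ and symmetrizing gives
\begin{align}
\langle Q[f],\varphi\rangle&=\frac13\int_{x,y,z}\Gamma_\varphi(x,y,z)\,f_xf_yf_z,\label{eq:weak}\\
\Gamma_\varphi&=\sum_{\rm cyclic}\bigl[w(x,y;z)\varphi(x+y-z)\notag\\
&\qquad\qquad-\ell(z;x,y)\varphi(z)\bigr],\label{eq:six}
\end{align}
where $\ell(z;x,y)=w(z,x;y)+w(z,y;x)-w(x,y;z)$. For $x\le y$,
\begin{equation}
\ell(\e;x,y)=\begin{cases}(\e+x-y)_+^\alpha,&\e\le y,\\ 2x^\alpha-(x+y-\e)_+^\alpha,&\e\ge y,\end{cases}
\label{eq:loss}
\end{equation}
so that $0\le\ell\le2\min(\e,x,y)^\alpha$.

We always call the three energies, in increasing order, $a\le b\le c$. Put $e=a+b-c$ and $\Delta_z\varphi(c)=\varphi(c+z)+\varphi(c-z)-2\varphi(c)$. Then~\cite{Lu,EV}
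\begin{equation}
\Gamma_\varphi=a^\alpha\Delta_{b-a}\varphi(c)+e_+^\alpha[\varphi(e)+\varphi(c)-\varphi(a)-\varphi(b)],
\label{eq:Gamma}
\end{equation}
which is non-positive for concave $\varphi$. If $\varphi$ is $C^2$ with compact support in $(0,\infty)$, then $\Gamma_\varphi$ vanishes unless $c$ exceeds some $c_\varphi>0$, and
\begin{equation}
|\Gamma_\varphi|\le C\min(a,1)^\alpha\min(b,1)^2 .
\label{eq:Gbound}
\end{equation}
Since $\alpha\le2$, Eq.~\eqref{eq:weak} converges absolutely on the class $\cM$ of non-negative measures with $\|f\|\equiv\int\min(\e,1)^\alpha f<\infty$. We take it as the definition of $Q$.

Taylor's formula gives $\Gamma_\varphi=\int K_\e\,\varphi''(\e)\,d\e$ with
\begin{equation}
\begin{split}
K_\e={}&a^\alpha(b-a-|c-\e|)_+\\
&+e_+^\alpha\min(\e-e,\,c-b,\,c-\e)_+ .
\end{split}
\end{equation}
Therefore
\begin{equation}
Q[f]=\partial_\e^2R[f],\quad R[f](\e)=\frac13\int K_\e\,f_xf_yf_z\ge0 .
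\label{eq:R}
\end{equation}
A steady state has $R=P+J\e$ almost everywhere, where $P$ is the upward energy flux and $J$ the downward particle flux. We call it a pure energy cascade if $J=0$. The rescaling $f\to L^\gamma f(L\,\cdot)$ sends $R(\e)$ to $R(L\e)$.

The kernel $K_1$ vanishes if $c<1/2$, and also if $c>2$ and $b<c/2$. Otherwise $K_1\le2\min(a,1)^\alpha\min(b,1)$. Summing over dyadic intervals, with $1<\gamma<\alpha+1$ and $\gamma\le2$, we obtain a tail estimate. If
\begin{equation}
\int_L^{2L}f\le ML^{1-\gamma}\quad\text{for all }L>0,
\label{eq:dyadic}
\end{equation}
then $R[f]$ is continuous, and the triples outside $[1/\Lambda,\Lambda]^3$ contribute at most $M^3\Lambda^{-k}$ to $R[f](1)$ for large $\Lambda$.

\section{Fixed points}
\label{sec:fixed}

\subsection{Power-law spectra}

The spectrum $\e^{-p}$ is in $\cM$ exactly when $1<p<\alpha+1$. By scaling, $R[\e^{-p}]=r(p)\,\e^{\alpha+4-3p}$ with $r(p)>0$, and so
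\begin{equation}
Q[\e^{-p}]=r(p)(\alpha+4-3p)(\alpha+3-3p)\,\e^{\alpha+2-3p}.
\label{eq:power}
\end{equation}
The two zeros are the familiar KZ exponents. In particular $R[AF]=rA^3$, with $r\equiv r(\gamma)$.

The termwise convergence condition $p\le1+\alpha/2$ of Ref.~\cite{FMP} excludes KZ-II for $\alpha<2$. The divergence, however, cancels inside the second difference in Eq.~\eqref{eq:Gamma}. The true threshold is $\alpha=1/2$, at and below which $R[F]=\infty$.

\subsection{Minimum principle}

We need reference spectra slightly more general than $AF$. Let $D=\e\partial_\e$. We call $B=mF$ \emph{slow} if $m>0$ and $|Dm|+|D^2m|\le s\,m$, where $s$ is a small constant depending only on $\alpha$. A slow spectrum is decreasing and convex, lies in $\cM$, and satisfies $B(\e/2)\ge\frac83B(\e)$.

For $f=B+v$ we have the exact expansion
\begin{equation}
\begin{split}
&\langle Q[f]-Q[B],\varphi\rangle\\
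&\quad=\int\Gamma_\varphi\,\bigl(v_xB_yB_z+v_xv_yB_z+\tfrac13v_xv_yv_z\bigr).
\end{split}
\label{eq:expand}
\end{equation}
Insert Eq.~\eqref{eq:six}. We call a term \emph{diagonal} if it is a loss term with $\varphi$ evaluated at an energy that carries $v$, and \emph{off-diagonal} otherwise. The cubic off-diagonal terms have non-negative coefficients. The linear and quadratic ones are $\int\varphi(\e)\kappa_1(\e;x)v_x$ and $\int\varphi(\e)\kappa_2(\e;x,y)v_xv_y$, where
\begin{align}
\kappa_1&=\int_y(G-2\ell B_\e)B_y,\qquad \kappa_2=G-\ell B_\e,\label{eq:kappa}\\
G&=w(\e,y;x)B_{\e+y-x}+w(\e,x;y)B_{\e+x-y}\notag\\
&\quad+w(x,y;\e)B_{x+y-\e},\label{eq:G}
\end{align}
and $\ell=\ell(\e;x,y)$.

Fix a small $\lambda\le1/4$ and call a triple \emph{soft} if $b<\lambda c$. Then $\Gamma_\varphi=a^\alpha\Delta_{b-a}\varphi(c)$. A term of Eq.~\eqref{eq:expand} with a soft triple and with $v$ at the energy $c$ will be called a \emph{kick}. Let $\tilde\kappa_1\le\kappa_1$ be the linear kernel with all kicks removed.

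\begin{lemma}\label{lem:kernel}
If $s$ and $\lambda$ are small enough, every slow $B$ has the following properties.

(i) $\tilde\kappa_1(\e;x)\ge\e^{\alpha+1}B_\e^2\,k(x/\e)$, where $k(\cdot)$ is independent of $B$ and has a positive lower bound on each compact subset of $(0,\infty)$.

(ii) $\kappa_2\ge0$, and this remains true if the kicks are multiplied by $3/4$.
\end{lemma}

Part (i) is proved in the Appendices. For (ii), take $x\le y$ and discard the last term of $G$. For $\e\le y$ we have $\kappa_2\ge\ell\,(B_{\e+x-y}-B_\e)\ge0$ by monotonicity. For $\e\ge y$ we have $\kappa_2\ge x^\alpha\Delta_{y-x}B(\e)\ge0$ by convexity. Among the terms retained, only the second one in $G$ can be a kick. In that case $\e+x-y<\e/2$, so $\frac34B_{\e+x-y}\ge2B_\e$. This is enough, because $\ell\le2w(\e,x;y)$.

If $v\ge0$ vanishes at $\e$, the diagonal terms drop out there, and the lemma says that $Q[f](\e)\ge Q[B](\e)$. To use this for rough spectra we separate the smallest kicks,
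\begin{equation}
\cA\psi(\e)=2\int_{a<b<\tau}a^\alpha f_af_b\,\Delta_{b-a}\psi(\e).
\end{equation}
This operator is symmetric and commutes with translations in $\e$.

\begin{lemma}\label{lem:min}
Let $f=B+v$ with $B$ slow and $v\in\cM$. Let $U\subset(0,\infty)$ be a compact interval. Suppose that $\tau+\int_0^\tau x^\alpha v_x$ is below a threshold that depends only on $\alpha$, $U$, and the bounds of $m$ on $U$. Then every $C^2$ function $\psi\ge0$ supported in $U$ satisfies
\begin{equation}
\begin{split}
\langle Q[f]-Q[B],\psi\rangle\ge{}&\int(\cA\psi-C\psi)\,v\\
&+\frac12\int\psi(\e)\tilde\kappa_1(\e;x)v_x,
\end{split}
\label{eq:min}
\end{equation}
with $C\le C_{U,\tau}\|f\|^2$.
\end{lemma}

Indeed, the kicks with $b<\tau$ add up to $\int v\,\cA\psi$. The other diagonal terms are at least $-C\int\psi v$, by the bound on $\ell$. The remaining linear kernel is at least $\tilde\kappa_1$, and the cubic off-diagonal terms are non-negative. Removing these kicks changes $\kappa_2$ only for $x<\tau$ and $|y-\e|<\tau$, where what is left is at least $-2x^\alpha B_\e$. Since $\int_0^\tau x^\alpha v_x$ is small, half of the linear term absorbs this error.

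\subsection{Uniqueness of the energy cascade}

\begin{theorem}\label{th:unique}
Let $f\in\cM$ satisfy $R[f]=P$. Assume either that $f\ge AF$ for some $A>0$, or that $f$ is a non-increasing function. Then $f=(P/r)^{1/3}F$.
\end{theorem}

In particular, the only steady states lying between two positive multiples of $F$ are the multiples of $F$, because $R$ is then bounded and $J=0$.

Consider the first case. Take the largest admissible $A$, normalize it to $1$, and write $f=F+v$. By Fatou's lemma $R[f]\le P$ at every point. All terms in $R[f]-R[F]$ are non-negative, and the linear term alone gives
\begin{equation}
\int_L^{2L}v\le C(P-r)L^{1-\gamma}.
\end{equation}
If $P=r$ we are done, so suppose $P>r$. Now Eq.~\eqref{eq:dyadic} holds. By the tail estimate there is a $\Lambda$ such that the triples in $[1/\Lambda,\Lambda]^3$ supply at least half of $P-r$. Hence $\int_{1/\Lambda}^\Lambda v\ge k$.

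Lemma~\ref{lem:min} with $U=[1/2,2]$ and small $\tau$ then gives $\int(C\psi-\cA\psi)v\ge k\int\psi$. A narrow mollification $\bar v\ge0$ of $v$ therefore obeys
\begin{equation}
(C-\cA)\bar v\ge k\quad\text{on }[3/4,5/4].
\end{equation}
The parabola $q=k'[1/16-(\e-1)^2]$ has $(C-\cA)q<k$ if $k'$ is small. A negative minimum of $\bar v-q$ on $[1/2,3/2]$ would have to lie in $[3/4,5/4]$. There it would give $(C-\cA)(\bar v-q)<0$, which is impossible. Thus $v\ge q$ near $\e=1$.

All constants are the same for every rescaling $L^\gamma f(L\,\cdot)$. So $v\ge k''F$ on the whole half-line, contradicting the maximality of $A$.

In the second case, keeping only the triples below $\e$ gives
\begin{equation}
R[f](\e)\ge k\,[\e^\gamma f(\e)]^3 .
\label{eq:mono}
\end{equation}
Thus $f=0$ if $P=0$, and $f\le CF$ otherwise. For $P>0$ the tail estimate gives $\int_{1/\Lambda}^\Lambda f\ge k$, hence $f(1/\Lambda)\ge k$. The same holds for all rescalings, so $f\ge kF$ and the first case applies.

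\subsection{Full quantum case}
\label{sec:quantum}

\begin{theorem}\label{th:quantum}
Let $f\in\cM$ be a non-increasing function with $\int_1^\infty\e f<\infty$. Suppose that $Q[f]+Q_2[f]+S=0$ on some interval $(0,\e_0)$, with a source satisfying $\int_0^{\e_0}\e|S|<\infty$. Then $P=\lim_{\e\to0}R[f](\e)$ exists, and
\begin{equation}
\lim_{\e\to0}\e^\gamma f(\e)=(P/r)^{1/3}.
\end{equation}
\end{theorem}

So no such steady state is more singular than KZ-II, and none has a persistent log-periodic modulation of $\e^\gamma f$. The Bose-Einstein distributions have $P=0$.

To see this, use $\int_zw(x,y;z)\le\min(x,y)^\alpha(x+y)$ and $\alpha\le2$ to get
\[
\int_0^1\e|Q_2|\le C\Bigl(\|f\|+\int_1^\infty\e f\Bigr)^2 .
\]
Then $\e\,\partial_\e^2R$ is integrable at the origin, and Taylor's formula shows that $R$ has a finite limit $P$. Equation~\eqref{eq:mono} gives $f\le CF$ near the origin. At large energies $f\le C\e^{-2}\le CF$ by monotonicity.

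By Helly's theorem, any sequence of rescalings with $L\to0$ has a subsequence converging to a non-increasing function. By dominated convergence the limit has $R=P$, so it equals $(P/r)^{1/3}F$ by Theorem~\ref{th:unique}. This limit is continuous, and the convergence therefore holds at $\e=1$, which is the claim.

\section{Flow toward the fixed point}
\label{sec:flow}

We turn to $\e^\delta\partial_tf=Q[f]$ with $\delta>0$. The amplitude of the fixed point can be scaled to $1$. Define
\begin{equation}
h=\delta+2-\gamma>0,\qquad H_\sigma[f]=\int\e^{\delta+\sigma}|f-F| .
\end{equation}
The distances $H_\sigma$ interpolate between the particle number ($\sigma=0$) and the energy ($\sigma=1$) of $|f-F|$. A weak solution is a family of measures $f(t)$, in $\cM$ for almost all $t$, that satisfies the time-integrated equation with $Q$ given by Eq.~\eqref{eq:weak}.

\begin{theorem}\label{th:flow}
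Let $f_0$ be a function such that

(a) $f_0\ge A_0F$ for some $A_0\in(0,1]$,

(b) $\liminf f_0/F\ge1$ as $\e\to0$ and as $\e\to\infty$,

(c) $H_{\sigma'}[f_0]<\infty$ for some $\sigma'\in(0,1)$.

\noindent Then there is a global weak solution with $f(0)=f_0$ and $f(t)\ge A_0F$. For every $\eta>0$ it satisfies $f(t)\ge(1-\eta)F$ at late times. For every $\sigma\in(0,\sigma')$,
\begin{equation}
H_\sigma[f(t)]=O\bigl(t^{-(\sigma'-\sigma)/h}\bigr)\quad(t\to\infty).
\label{eq:rate}
\end{equation}
If $A_0$ is close enough to $1$, depending only on $\alpha$ and $\sigma'$, then also $H_{\sigma'}[f(t)]\le H_{\sigma'}[f_0]$ for all $t$.
\end{theorem}

Neither regularity nor an upper bound is required of $f_0$, and $A_0$ may be arbitrarily small. In the proof, barriers first fill the depleted region in a finite time. A Lyapunov functional then removes what is left of the perturbation.

\subsection{Method}

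We freeze $f=F$ outside $I=(1/N,N)$. Inside $I$ we start from $f_0$ and solve
\begin{equation}
\e^\delta\partial_tf=Q[f]-\cA(f-F).
\label{eq:trunc}
\end{equation}
We choose $\tau<\lambda/N$ so small that Lemma~\ref{lem:min} holds on $\bar I$ for all slow $B\le f$ with $A_0/2\le m\le1$. This is possible because $f=F$ on $(0,\tau)$.

The subtraction removes the kicks with $b<\tau$, which form the only unbounded part of Eq.~\eqref{eq:expand}. The right-hand side of Eq.~\eqref{eq:trunc} is then a cubic polynomial on $L^1(I)$ with bounded coefficients. It has a unique solution for as long as the $L^1(I)$ norm stays finite. We derive bounds independent of $N$ and then let $N\to\infty$.

We also need $Q[B]$ for slow $B=mF$. Put $\Pi=m(\e x)m(\e y)m(\e z)$ and rescale the energies in Eq.~\eqref{eq:R} by $\e$. This gives
\begin{equation}
\e^2Q[B]=\frac13\int K_1F_xF_yF_z\,(D^2-D)\Pi .
\label{eq:QB}
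\end{equation}
By the tail estimate, the weight $K_1F_xF_yF_z$ integrates small powers of the energies. This justifies differentiating under the integral.

\subsection{Lower barriers}

Let $B_i(t)$ be finitely many slow spectra with $A_0/2\le m_i\le1$ and $F-B_i$ convex, and put $\bar B=\max_iB_i$. Suppose that
\begin{equation}
\e^\delta\partial_tB_i\le Q[B_i]+\frac12\int_x\tilde\kappa_1(\e;x)(\bar B-B_i)_x
\label{eq:barrier}
\end{equation}
wherever $B_i=\bar B$, with $\tilde\kappa_1$ computed from $B_i$. Then the inequality $f\ge\bar B$ is preserved in time.

To prove this, write the right-hand side of Eq.~\eqref{eq:trunc} as
\[
Q[f]-\cA(f-B_i)+\cA(F-B_i).
\]
The last term is non-negative by convexity. For any $f\ge\bar B$, Lemma~\ref{lem:min} and Eq.~\eqref{eq:barrier} then give $\e^\delta\partial_t(f-\bar B)\ge-C(f-\bar B)$ almost everywhere in $I$. After $C(f-\bar B)$ is added to both sides of the equation, its Picard iterates stay in the closed set $f\ge\bar B$, and so does the solution.

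A single constant barrier $AF$ satisfies Eq.~\eqref{eq:barrier}. In particular $f\ge A_0F$ at all times.

Now fix $\eta<1-A_0$ and set
\begin{equation}
\mu(y)=\frac{A_0}{2}+\frac{1-\eta/2-A_0/2}{1+y^\nu},\qquad 0<\nu\ll sA_0\eta .
\end{equation}
Choose $Y>1$ with $\mu(Y)<A_0$ and $\mu(1/Y)>1-3\eta/4$. Let $E_i(t)=E_i(0)(1+t)^{1/h}$ for $i=1,2$, and take
\begin{equation}
\begin{split}
B_0&=\min\{A_0+k_0\ln(1+t),\,1-\eta\}\,F,\\
B_1&=\mu(\e/E_1)F,\qquad B_2=\mu(E_2/\e)F .
\end{split}
\end{equation}
These are slow, and each $F-B_i$ is convex. By (a) and (b), $f_0\ge\bar B(0)$ if $E_1(0)$ is small and $E_2(0)$ is large.

For $B_1$ and $B_2$ we have $|D^2m|\le\nu|Dm|$, and $Dm$ has a fixed sign. Hence $|D^2\Pi|\le\frac12|D\Pi|$. Moreover $|Dm(\e x)|/|Dm(\e)|$ lies between $x^{\nu}$ and $x^{-\nu}$. Equation~\eqref{eq:QB} therefore gives
\begin{equation}
\e^2Q[B_1]\ge k|Dm_1|,\qquad \e^2Q[B_2]\ge-C|Dm_2| .
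\end{equation}
On the other hand,
\begin{equation}
\e^{2+\delta}\partial_tB_{1,2}=\pm\frac{\e^h}{h(1+t)}\,|Dm_{1,2}| .
\end{equation}
The barrier $B_1$ can be the largest only for $\e<YE_1$, and there Eq.~\eqref{eq:barrier} holds if $E_1(0)$ is small enough. Likewise $B_2$ can be the largest only for $\e>E_2/Y$, and there it holds if $E_2(0)$ is large enough.

Finally, $B_0$ can be the largest only for $E_1/Y<\e<YE_2$. The ratio $E_2/E_1$ is constant, and $\bar B-B_0\ge\eta F/4$ below $E_1/Y$. By Lemma~\ref{lem:kernel}(i), the integral in Eq.~\eqref{eq:barrier} is at least $k\e^{-2}$. The left-hand side is at most $Ck_0\e^{-2}$, so a small $k_0$ suffices.

We conclude that there are a time $t_\eta$ and a compact interval $U_\eta$, both independent of $N$, such that
\begin{equation}
f\ge(1-\eta)F\quad\text{if }t\ge t_\eta\text{ or }\e\notin U_\eta .
\label{eq:filled}
\end{equation}
For $\eta\ge1-A_0$ this is trivial, with $t_\eta=0$.

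\subsection{Lyapunov functional}

Let $B=mF$ be slow and independent of time, with $A_0\le m\le1$ and $m=1$ outside a compact subset of $I$. Write $u=f-B=u^+-u^-$. For $0<\sigma<1$ define
\begin{align}
\omega(x,y)&=\min(x,y)^\alpha\max(x,y)^{\sigma+1-\gamma},\notag\\
\cD_1&=\int\e^{\sigma+\gamma-2}|u|,\qquad \cD_2=\int\omega\,u^+_xu^+_y .
\end{align}
Since $\sigma<1<2\gamma-2$, we have $\int_y\omega F_y=Cx^{\sigma+\gamma-2}$.

\begin{lemma}\label{lem:lyap}
There are $\eta,k>0$, depending only on $\alpha$, $\sigma$, and $\min m$, such that while $f\ge(1-\eta)B$,
\begin{equation}
\frac{d}{dt}\int\e^{\delta+\sigma}|u|\le S_B-k(\cD_1+\cD_2).
\label{eq:lyap}
\end{equation}
Here $S_B$ is independent of $N$, and $S_F=0$.
\end{lemma}

Put $\varphi=\min(\e,4N)^\sigma$ and $\chi=\varphi\,{\rm sgn}\,u$. The left-hand side is the pairing of Eq.~\eqref{eq:trunc} with $\chi$. One part of it comes from $Q[B]+\cA(F-B)$. By Eq.~\eqref{eq:QB} and the support of $K_1$, $Q[B]$ is $O(\e^{-2})$ at large $\e$ and $O(\e^{2\gamma-4})$ at small $\e$. The function $\cA(F-B)$ is uniformly bounded and has fixed compact support. This part is therefore at most a constant $S_B$.

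The rest is Eq.~\eqref{eq:expand} with $v=u$ and test function $\chi$, without the kicks with $b<\tau$. We have $|\chi|\le\varphi$ and $\chi u=\varphi|u|$. So in the first three steps below, where the off-diagonal kernels are non-negative, replacing $(\chi,u)$ by $(\varphi,|u|)$ gives an upper bound. After the replacement every triple contributes non-positively, because $\varphi$ is concave, and we may keep only the triples we like. For those we use
\[
\Gamma_\varphi\le-k\,a^\alpha(b-a)^2c^{\sigma-2}\quad\text{if }c+b\le4N .
\]

\emph{Kicks.} They have the form $f_af_bu_c\Gamma_\chi$, and $u_c\Gamma_\chi\le|u_c|\Gamma_\varphi\le0$. Also $f\ge(1-\eta)B+u^+$. For $\eta\le1/4$ they are therefore bounded above by
\begin{equation}
\tfrac34(B_au^+_b+u^+_aB_b)\,u_c^+\,\Gamma_\chi .
\label{eq:kept}
\end{equation}

\emph{Other linear terms.} Their kernel is $\tilde\kappa_1>0$. With $u$ at $x$, keep the triples with $x/4<y<x/2$ and $2x<z<3x$. This gives at most $-k\cD_1$.

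\emph{Other nonlinear terms with $u^+$ only.} The cubic ones give at most $0$. The quadratic ones, together with Eq.~\eqref{eq:kept}, have a non-negative kernel by Lemma~\ref{lem:kernel}(ii). With $u^+$ at $x\le y$, keep $2y<z<3y$ if $x<y/2$, and $x/4<z<x/2$ otherwise. This gives at most $-k\cD_2$.

\emph{Other nonlinear terms containing $u^-$.} Here we use $u^-\le\eta F$. On non-soft triples, each such product is at most $\eta$ times a product of the type $FF|u|$ or $Fu^+u^+$. There $|\Gamma_\chi|\le Ca^\alpha c^\sigma$ and $b\ge\lambda c$. Integrating any one energy against $F$ leaves at most $C\omega$ of the other two. The total is at most $C\eta(\cD_1+\cD_2)$.

On soft triples the energy $c$ carries $B$, since the kicks have been dealt with. Let $\hat B$ be $B$ cut off to $c>b/\lambda$. Then
\begin{equation}
\int_c\hat B_c\,\Gamma_\chi=a^\alpha\int\chi\,\Delta_{b-a}\hat B .
\end{equation}
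The second difference vanishes for $\e<b$ and is at most $Cb^2\e^{-\gamma-2}$ in modulus for $\e>b$. The integral is thus $O(\omega(a,b))$, and these terms are at most $C\eta\cD_1$. Taking $\eta$ small proves the lemma.

\subsection{Convergence}

Choose $\eta$ so that Lemma~\ref{lem:lyap} holds for both $\sigma$ and $\sigma'$. For $t\le t_\eta$ we apply it with a slow $B$ equal to $A_0F$ on $U_\eta$, which is allowed by Eq.~\eqref{eq:filled}. For $t\ge t_\eta$ we apply it with $B=F$. It follows that Eq.~\eqref{eq:trunc} has a global solution and that, uniformly in $N$,
\begin{equation}
\sup_tH_{\sigma'}+\int_0^\infty(\cD_1+\cD_2)\,dt\le C,
\label{eq:apriori}
\end{equation}
with $\cD_1$ and $\cD_2$ taken at $\sigma'$. If $A_0$ is close to $1$, we can use $B=F$ from the start, and $H_{\sigma'}$ is non-increasing.

For $t\ge t_\eta$ and the exponent $\sigma$, we have $\cD_1=H_{\sigma-h}$. With $d=\sigma'-\sigma$, H\"older's inequality gives
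\begin{equation}
\frac{dH_\sigma}{dt}\le-kH_{\sigma-h}\le-k\,H_\sigma^{1+h/d}H_{\sigma'}^{-h/d}.
\end{equation}
Integrating, $H_\sigma\le C(t-t_\eta)^{-d/h}$ uniformly in $N$.

It remains to let $N\to\infty$. Fix a compactly supported $C^2$ test function and a finite time interval. The contribution of $\cA(f-F)$ tends to zero with $\tau$. We claim that the triples outside $[1/\Lambda,\Lambda]^3$ contribute $o(1)$ to the time integral of Eq.~\eqref{eq:weak} as $\Lambda\to\infty$, uniformly in $N$. Use Eq.~\eqref{eq:Gbound} and $f\le F+u^+$, and split the range of $b$ at a small $\e_*$.
\begin{itemize}
\item The bound on $H_{\sigma'}$ controls $\int_{\e_*}^\infty f$ and $\int_{c_\varphi}^\infty f$, and makes $\int_\Lambda^\infty f$ small.
\item For $b<\e_*$ we have $a^\alpha b^2\le\e_*^{\gamma+1-\sigma'}\omega(a,b)$. By Eq.~\eqref{eq:apriori}, this region is small when $\e_*$ is small.
\item For $b\ge\e_*$ the remaining factor is $\int\min(a,1)^\alpha f_a\le C(1+\cD_1)$. Its part with $a<1/\Lambda$ is small, because $\int_0^{1/\Lambda}a^\alpha u^+_a\le\Lambda^{-(2\gamma-2-\sigma')}\cD_1$.
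\end{itemize}
This proves the claim.

The triples inside the cube give a uniformly bounded contribution, so the tested solutions are equicontinuous in time. A subsequence converges as measures on $(0,\infty)$ at every time. Since $\Gamma_\varphi$ is continuous, the limit is a weak solution. The lower bounds and the bounds on $H_\sigma$ and $H_{\sigma'}$ survive the limit by lower semicontinuity. The approximations depend on neither $\eta$ nor $\sigma$, so one limit serves for all of them. This completes the proof of Theorem~\ref{th:flow}.

\subsection{More discussions}

Theorem~\ref{th:flow} does not conflict with the computation of Ref.~\cite{FMP}. For $p$ near $\gamma$, Eq.~\eqref{eq:power} shows that $\partial_t\ln f$ has the sign of $p-\gamma$ and is largest in modulus at low energies. A slightly steeper power law thus starts to steepen further, and a flatter one to flatten. This is the kind of repulsion that a two-parameter diagram detects.

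A tilted power law, however, has $R\to\infty$ or $R\to0$ at the origin. It changes the energy supply and is infinitely far from $F$ in every $H_\sigma$. For perturbations satisfying (a)--(c), the flow leads back to KZ-II.

If the perturbation has finite $H_{\sigma'}$ for all $\sigma'<1$, the exponent in Eq.~\eqref{eq:rate} can be taken arbitrarily close to $1/h$. This is $3/7$ for the $\phi^4$ theory and $1/2$ for $\alpha=\delta=2$.

\section{Conclusion}
\label{sec:concl}

We have shown that, for $1/2<\alpha\le2$, the KZ-II spectrum obeys a nonlinear minimum principle. As a consequence it is the unique pure energy cascade in a large class of spectra, it controls the infrared limit of monotone quantum steady states, and it attracts perturbations of arbitrary size. The exponent $5/3$ of the $\phi^4$ theory is thereby a property of the kinetic flow, and does not rely on a power-law Ansatz.

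Several questions remain open. We have not proved uniqueness of weak solutions, and Theorem~\ref{th:flow} concerns those obtained as limits of Eq.~\eqref{eq:trunc}. The time-dependent result is confined to the dense regime, and Theorem~\ref{th:quantum} does not assert that unforced quantum steady states with $P>0$ exist. The lower end of our range of $\alpha$ is sharp, but we have not treated $\alpha>2$. We also make no claim about KZ-I, for which large perturbations appear to need a different idea.

\appendix

\section{Derivation of Lemma~\ref{lem:kernel}(i)}
\label{app:A}

By scaling we set $\e=1$ and $B(1)=1$.

For $x>1$, Eq.~\eqref{eq:loss} shows that the loss term in $\kappa_1$ is $2\int_0^1z^\alpha(B_{x+1-z}+B_{x-1+z})\,dz$. In the gain term keep only the processes whose lowest energy $z$ is below $1$. This gives
\begin{equation}
\kappa_1\ge2\int_0^1z^\alpha(B_z-1)(B_{x+1-z}+B_{x-1+z})\,dz,
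\end{equation}
which has the required lower bound.

For $x<1$, Eqs.~\eqref{eq:loss}, \eqref{eq:kappa}, and \eqref{eq:G} give exactly
\begin{equation}
\kappa_1=2x^\alpha Z_B(x)+2\int_0^xy^\alpha(B_{1-x+y}-B_{1+x-y})\,dy .
\end{equation}
Here, with $\bar x=(1+x)/2$,
\begin{equation}
\begin{split}
Z_B(x)={}&\int_0^{\bar x}\min(1,y/x)^\alpha B_y\,\Delta_{y-x}B(1)\,dy\\
&+\int_{\bar x}^\infty B_yB_{1-x+y}\,dy-2\int_{\bar x}^1B_y\,dy .
\end{split}
\label{eq:Z}
\end{equation}
The second term of $\kappa_1$ is non-negative. We show in Appendix~\ref{app:B} that $Z_F>0$ on the closed interval $[0,1]$.

Let $s_j\to0$, let $B_j$ be slow with parameter $s_j$, and let $x_j\to x\in[0,1]$. Then $B_j\to F$ locally uniformly. The first two integrands in Eq.~\eqref{eq:Z} are non-negative, so Fatou's lemma gives $\liminf Z_{B_j}(x_j)\ge Z_F(x)>0$. Hence $Z_B\ge k$ on $[0,1]$ for all slow $B$, once $s$ is small enough.

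Finally, removing the kicks changes $\kappa_1$ only for $|1-x|<\lambda x$. There the loss term is at most $4\int_0^3y^\alpha B_y\,dy\le C$. The first term of $G$ with $4\lambda<y<1/2$ is not a kick, and it contributes at least $k\int_{4\lambda}^{1/2}y^{\gamma-4+2s}dy$. This diverges as $\lambda\to0$. So $\tilde\kappa_1\ge1$ in this region when $\lambda$ is small.

\section{Positivity of $Z_F$}
\label{app:B}

Clearly $Z_F(1)>0$. Put $n=2\gamma-2\in(1,2]$, so that $\alpha-\gamma=n-2$. For $0<x<1$ write $Z_F=\mathcal U+\mathcal T$, where $\mathcal U$ is the part $y<x$ of the first integral in Eq.~\eqref{eq:Z}.

Expand the second difference and integrate term by term. With $(\gamma)_j$ the rising factorial, and using $\gamma\ge n$,
\begin{align}
\mathcal U&=\frac{2x^{1-\gamma}}{n-1}\sum_{j\ge1}\frac{(\gamma)_{2j}}{(n)_{2j}}x^{2j}\ge\mathcal U_0\frac{x^{3-\gamma}}{1-x^2},\notag\\
\mathcal U_0&=\frac{2\gamma(\gamma+1)}{(n-1)n(n+1)} .
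\label{eq:U}
\end{align}
The remainder is
\[
\mathcal T=\int_x^{\bar x}F_yF_{1+x-y}+\int_x^\infty F_yF_{1-x+y}-2\int_x^1F_y .
\]
Substitute $y=(1+x)t/(1+t)$ in the first integral and $y=(1-x)t/(1-t)$ in the second. Then $\mathcal T=\int_x^1t^{-\gamma}\Psi\,dt$, where
\begin{equation}
\Psi(t)=\frac{(1+t)^n}{(1+x)^{n+1}}+\frac{(1-t)^n}{(1-x)^{n+1}}-2 .
\end{equation}

For $1<n\le2$ we have $\Psi'''\ge0$, so for $t\ge x$ the function $\Psi$ lies above its quadratic Taylor polynomial at $x$. Put $g=1+3x^2$ and $t=x+x(1-x^2)\xi/g$. Then
\begin{equation}
\Psi\ge\frac{x^2\,q(\xi)}{(1-x^2)g},\qquad q=2-4n\xi+n(n-1)\xi^2 .
\end{equation}
The ratio $x(1+\xi)/t$ increases with $t$, and at $t=1$ it equals $\zeta=(1+x+4x^2)/(1+x)\ge1$. Since $\gamma\le2$, the negative part of the integral $\mathcal T$ is at most
\begin{equation}
x^{3-\gamma}\frac{\zeta^2}{g^2}\,\mathcal N,\qquad \mathcal N=\int_0^\infty\frac{(-q)_+}{(1+\xi)^\gamma}\,d\xi .
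\label{eq:neg}
\end{equation}
We have $\zeta/g\le1+x^2(1-3x)_+$, and therefore
\[
\sqrt{1-x^2}\;\zeta/g\le1+x^2(\tfrac12-3x)_+\le1+\tfrac1{486}.
\]
Comparing Eqs.~\eqref{eq:U} and \eqref{eq:neg}, we find $Z_F>0$ on $(0,1)$ provided that $\mathcal N\le0.99\,\mathcal U_0$.

To prove this last inequality, set
\[
W=\frac{n+1}{n-1},\quad\beta^2=\frac{2}{n(n+1)},\quad\theta=\frac{\gamma(\gamma+1)}{10}.
\]
With $1+\xi=W(1+\beta y)$ we have $-q=2W(1-y^2)$, and so
\begin{equation}
\mathcal N=2\beta W^{1-n/2}\int_{-1}^1\frac{1-y^2}{(1+\beta y)^\gamma}\,dy .
\end{equation}
The integral is a power series in $\beta^2$ with first term $4/3$. The ratio of successive coefficients is
\[
\frac{(j+\gamma/2)(j+(\gamma+1)/2)}{(j+1)(j+5/2)}\le\frac{j+\theta}{j+1}.
\]
The integral is therefore at most $\frac43(1-\beta^2)^{-\theta}$. Since $1-\beta^2=(n+2)/(nW)$ and $\mathcal U_0=10\theta\beta^2/(n-1)$,
\begin{equation}
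\frac{\mathcal N}{\mathcal U_0}\le\Phi(n)\equiv\frac{4(n+1)}{15\,\theta\beta}\,W^{\theta-n/2}\Bigl(\frac{n}{n+2}\Bigr)^{\theta}.
\end{equation}
At the endpoint,
\[
\Phi(2)=\frac{4}{3\sqrt3}\Bigl(\frac32\Bigr)^{3/5}<0.77\times1.28<0.99 .
\]

It remains to check that $\Phi$ is increasing. With $\theta=(n+2)(n+4)/40$,
\begin{align}
(\ln\Phi)'&=\frac{V}{n}+\frac{n-2\theta}{n^2-1}-\frac{\ln W}2-\theta'\ln(1-\beta^2),\notag\\
V&=\frac12+\frac{n+4}{20}+\frac{n}{(n+1)(n+2)}\notag\\
&\quad+\frac{n(2-n)}{2(n+1)(n+4)} .
\end{align}
On $(1,2]$ we have $V\ge\frac12+\frac14+\frac16=\frac{11}{12}$ and $n-2\theta\ge n/4$. The term with $\theta'$ is positive. Put $X=(n^2-1)^{-1/2}\ge1/\sqrt3$, so that $\frac12\ln W={\rm arsinh}\,X$. The inequality of arithmetic and geometric means gives
\begin{equation}
(\ln\Phi)'\ge\sqrt{11/12}\;X-{\rm arsinh}\,X>0 .
\end{equation}
The last step holds because $({\rm arsinh}\,X)/X$ is decreasing and $\frac{\sqrt3}2\ln3<0.952<\sqrt{11/12}$.

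Finally, as $x\to0$, dominated convergence in Eq.~\eqref{eq:Z} gives $\mathcal T\to Z_F(0)$. The negative part \eqref{eq:neg} tends to zero, so Fatou's lemma yields
\begin{equation}
Z_F(0)\ge\int_0^1\frac{(1+t)^n+(1-t)^n-2}{t^\gamma}\,dt>0,
\end{equation}
because $n>1$.

\end{document}
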